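\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{orp}{Open problem}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imax}{I_{\max}}

\begin{document}

\title{Folded bent functions and an infinite family of quaternionic codebooks meeting the Levenshtein bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beyond the range of equiangular lines, the only infinite family of quaternionic codebooks known to meet the Levenshtein bound consists of complete sets of mutually unbiased bases. This paper gives a second family. For every $n\ge2$ we construct $(5^{2n}-1)/4$ lines in $\HH^d$, $d=(5^n-1)/4$, which meet the bound and are universally optimal. They are obtained from the dilates of two quadratic bent functions by merging the coordinates in each orbit of a group of scalars. The same method yields $280$ lines in $\HH^{10}$ meeting the bound, and two families of optimal packings of complex subspaces. Applied to binary cyclic bent functions, it yields asymptotically optimal codebooks with about $3d^2/2$ vectors in $\CC^d$.
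\end{abstract}

\section{Introduction}

Let $\mathbb D$ be one of $\mathbb R$, $\CC$ and the quaternions $\HH$, and let $\mu\in\{1,2,4\}$ be its real dimension. An $(N,d)$ \emph{codebook} over $\mathbb D$ is a set $\mathcal C$ of $N$ unit vectors of $\mathbb D^d$ spanning distinct lines. Scalars act on the right, and $(\mathbf c,\mathbf c')=\sum_x\overline{c_x}\,c'_x$. The quality of $\mathcal C$ is measured by
\[
\Imax(\mathcal C)=\max_{\mathbf c\ne\mathbf c'}|(\mathbf c,\mathbf c')|.
\]
When $N>d+\mu d(d-1)/2$ the lines cannot be equiangular, and the Welch bound gives way to the second bound of Levenshtein \cite{Lev92,Lev98}:
\begin{equation}\label{eq:Lev}
\Imax(\mathcal C)^2\ge\frac{(\mu+2)N-d(\mu d+2)}{(\mu d+2)(N-d)}.
\end{equation}
A codebook meeting (\ref{eq:Lev}) is an optimal packing of projective space. By a theorem of Cohn and Kumar \cite{CK07} it is also \emph{universally optimal}: it minimises the energy of every completely monotonic function of the squared chordal distance. Few such codebooks are known; see the lists in \cite{Lev98,CKM16,HHM17} and the recent note on a code in $\mathbb{RP}^{21}$ in \cite{BBDHSS}. To our knowledge, the known infinite families are the following.
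\begin{itemize}
\item Complete sets of mutually unbiased bases (MUBs), with $N=d(\mu d+2)/2$. They exist over $\mathbb R$ and $\HH$ when $d$ is a power of $4$, and over $\CC$ when $d$ is a prime power \cite{CCKS97,Kan95,WF89}.
\item The two families of Ganzhinov \cite{Gan22}, with $N=d(\mu d+2)$. One is real and has $d=2^n-1$ with $n$ odd. The other is complex and has $d=(3^n-1)/2$. Both come from representations of $\mathrm{SL}_2$ over finite fields.
\end{itemize}
Ganzhinov's work showed that MUBs are not the only infinite family over $\mathbb R$ and $\CC$. Over $\HH$, the only other example in this range that we know of is the system of $165$ lines in $\HH^5$ \cite{Hog82,CKM16}. This leaves the following problem.

\begin{orp}\label{orp:main}
Is there an infinite family of quaternionic codebooks with $N>2d^2-d$, other than complete sets of MUBs, which meets (\ref{eq:Lev})?
\end{orp}

Our main result answers it. Let $\zeta=e^{2\pi\mathrm i/5}$, and define $\kappa:\F_5\to\HH$ by $\kappa(0)=0$ and $\kappa(3^e)=\mathrm j^e$.

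\begin{theorem}\label{thm:main}
Let $n\ge2$ and $d=(5^n-1)/4$. Let $R$ be a set of representatives of $\F_{5^n}^\star/\F_5^\star$, and let $\Tr$ be the trace from $\F_{5^n}$ to $\F_5$. The standard basis of $\HH^d$ and the vectors
\[
\mathbf c_{a,\lambda}=\frac1{\sqrt{5^{n-1}}}\Big(\zeta^{\Tr(ax^2)}\,\kappa\big(\Tr(\lambda x)\big)\Big)_{x\in R},\qquad a\in\F_{5^n},\ \lambda\in R,
\]
form a $\big((5^{2n}-1)/4,\,d\big)$ codebook with $\Imax^2=5^{1-n}$. It meets (\ref{eq:Lev}) and is universally optimal.
\end{theorem}

Thus codebooks with $N=d(\mu d+2)$ exist in infinitely many dimensions over all three algebras, and in each case they come from characteristic $\mu+1$.

The method resembles the use of cyclic bent functions by Ding, Mesnager, Tang and Xiong \cite{DMTX18}. They build a codebook from the dilates $f(ax)$ of one function, so that every inner product is a Walsh coefficient of a difference of two dilates. They then pass from real to complex codebooks by merging two real coordinates into one complex coordinate. Their optimal codebooks have the parameters of MUBs. We merge instead the coordinates in each orbit of a small group which preserves the family of dilates, and we call this \emph{folding}. Folding by a group of order $g$ divides both $N$ and $d$ by about $g$, and therefore increases $N/d^2$. The difficulty is that each inner product becomes a sum of $g$ Walsh coefficients, and this sum must have only one nonzero modulus.

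For quadratic bent functions folded by $\{\pm1\}$, these sums are the entries of a Fourier transform on the base field. This gives packings of subspaces for every odd prime power $q$, and we prove that they are optimal. For $q=5$ the subspaces are quaternionic lines. A Hermitian version gives a further quaternionic codebook, with parameters $(280,10)$.

Several ingredients are classical. The bases attached to quadratic forms are those of \cite{WF89,CCKS97}. The folded spaces are components of Weil representations \cite{Ger77}, whose quaternionic structure is known (see \cite{Gow89} for the symplectic case). The closest earlier work is \cite{Gan22}, and our construction for $q=3$ has the parameters of the complex family found there. Our proofs use no representation theory.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:bound} extends (\ref{eq:Lev}) to subspaces (Theorem \ref{thm:bound}), and Section \ref{sec:fold} gives two families meeting the extended bound (Theorems \ref{thm:quad} and \ref{thm:herm}). Section \ref{sec:quat} treats quaternionic codebooks and proves Theorem \ref{thm:main}. Section \ref{sec:binary} folds binary cyclic bent functions (Theorem \ref{thm:binary}). Section \ref{sec:conc} lists the results and some remaining questions.

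\section{Preliminaries}\label{sec:pre}

\subsection{Subspace codebooks and quaternionic lines}

Complex inner products $\langle\cdot,\cdot\rangle$ are conjugate-linear in the first argument. An $(N,D,h)$ \emph{subspace codebook} is a set of $N$ subspaces of dimension $h$ in a complex inner product space of dimension $D$. If $P_1,\dots,P_N$ are the orthogonal projections onto them, put
\[
\Imax=\max_{i\ne j}\|P_iP_j\|,
\]
where $\|\cdot\|$ is the operator norm. This is the cosine of the smallest angle between two of the subspaces. We say that the $i$th and $j$th subspaces have \emph{overlap} $t$ if $P_jP_iP_j=tP_j$. In that case $\|P_iP_j\|^2=t$.

Regard $\HH^d$ as a complex space of dimension $2d$. A quaternionic line $\mathbf c\HH$, with $\mathbf c$ a unit vector, is a complex plane, and the projection onto it is $\mathbf v\mapsto\mathbf c(\mathbf c,\mathbf v)$. Two such planes therefore have overlap $|(\mathbf c,\mathbf c')|^2$. So an $(N,d)$ codebook over $\HH$ is an $(N,2d,2)$ subspace codebook with the same $\Imax$.

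Conversely, let $J$ be a conjugate-linear isometry of a complex space of dimension $2d$, with $J^2=-1$. The rule $v\,\mathrm j=Jv$ makes the space isometric to $\HH^d$, and its quaternionic lines are the $J$-invariant complex planes.

\subsection{Quadratic and Hermitian bent functions}

Let $K=\F_q$. We treat two cases together.
\begin{itemize}
\item In the \emph{quadratic case}, $q$ is odd, $K_0=K$ and $z^\tau=z$.
\item In the \emph{Hermitian case}, $q=r^2$, $K_0=\F_r$ and $z^\tau=z^r$.
\end{itemize}
For a matrix or column vector $A$ over $K$, let $A^*$ be its transpose with $\tau$ applied to each entry. Let $\mathcal S_n$ be the set of $n\times n$ matrices with $A^*=A$. Fix a nontrivial additive character $\psi$ of $K_0$. Then $\omega(z)=\psi(z+z^\tau)$ is a nontrivial additive character of $K$, and $\omega(z^\tau)=\omega(z)$.

For $A\in\mathcal S_n$ and $y\in K^n$, define a function on $K^n$ by
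\[
b_{A,y}(x)=q^{-n/2}\,\psi(x^*Ax)\,\omega(y^*x).
\]
For fixed $A$, these functions form an orthonormal basis. The next lemma is the usual evaluation of the Walsh transform of a nondegenerate form.

\begin{lemma}\label{lem:walsh}
Let $A,A'\in\mathcal S_n$, and suppose that $C=A'-A$ is nonsingular. There is a constant $\gamma$ with $|\gamma|=1$ such that, for all $y,y'\in K^n$,
\[
\langle b_{A,y},b_{A',y'}\rangle=\gamma\,q^{-n/2}\,\psi(-z^*C^{-1}z),\qquad z=y'-y.
\]
\end{lemma}

\begin{proof}
The inner product equals $q^{-n}\sum_x\psi(x^*Cx+z^*x+x^*z)$, and
\[
x^*Cx+z^*x+x^*z=(x+C^{-1}z)^*C(x+C^{-1}z)-z^*C^{-1}z.
\]
This gives the formula with $\gamma=q^{-n/2}\sum_x\psi(x^*Cx)$. Summing the squared moduli over $y'$ gives $|\gamma|=1$.
\end{proof}

In the quadratic case, a \emph{full bent set} is a set of $q^n$ matrices in $\mathcal S_n$ whose pairwise differences are nonsingular.

\begin{example}\label{ex:dilates}
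Identify $K^n$ with $\F_{q^n}$, let $\Tr$ be the trace to $K$, and let $\beta$ be a nonsquare of $\F_{q^n}$. The dilates of the two functions $\Tr(x^2)$ and $\Tr(\beta x^2)$, including the zero dilate, are the $q^n$ forms $\Tr(ax^2)$. Their matrices form a full bent set, because $\Tr((a-a')xy)$ is nondegenerate for $a\neq a'$. This pair of functions takes the place of a cyclic bent function in odd characteristic. Every symplectic spread also provides a full bent set \cite{CCKS97}.
\end{example}

\section{A Levenshtein bound for subspace codebooks}\label{sec:bound}

Levenshtein's argument of degree two extends to subspaces as follows.

\begin{theorem}\label{thm:bound}
Every $(N,D,h)$ subspace codebook with $Nh>D$ satisfies
\begin{equation}\label{eq:bound}
\Imax^2\ge\Lambda:=\frac{Nh(h+1)-D(D+1)}{(D+1)(Nh-D)}.
\end{equation}
\end{theorem}

\begin{remark}
For $h=1$, (\ref{eq:bound}) is the complex case of (\ref{eq:Lev}). For $h=2$ and $D=2d$, its right side is that of the quaternionic case.
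\end{remark}

The proof rests on one lemma. Put
\[
u_{ij}=\tr(P_iP_j),\qquad w_{ij}=\tfrac12\big(u_{ij}^2+\tr((P_iP_j)^2)\big),\qquad
\Delta=\sum_{i,j}u_{ij}-\frac{N^2h^2}{D}.
\]

\begin{lemma}\label{lem:moments}
We have $\Delta\ge0$, with equality exactly when $\sum_iP_i=(Nh/D)I$. Moreover,
\begin{equation}\label{eq:moments}
\sum_{i,j}w_{ij}\ge\frac{N^2h^2(h+1)^2}{2D(D+1)}+\frac{(h+1)^2}{D+2}\,\Delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\sum_iP_i-(Nh/D)I$. Then $\tr G=0$ and $\tr G^2=\Delta$, which proves the first claim. Let $\Pi$ be the projection of $\CC^D\otimes\CC^D$ onto the symmetric tensors, so that
\[
\tr\big((Y\otimes Z)\Pi\big)=\tfrac12\big(\tr Y\tr Z+\tr(YZ)\big).
\]
Define the Hermitian operators
\[
S=\sum_i(P_i\otimes P_i)\Pi,\qquad X=(G\otimes I+I\otimes G)\Pi.
\]
The trace formula gives
\begin{align*}
\tr S^2&=\sum_{i,j}w_{ij},&\tr(S\Pi)&=\frac{Nh(h+1)}2,&\tr\Pi&=\frac{D(D+1)}2,\\
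\tr(X\Pi)&=0,&\tr(SX)&=(h+1)\Delta,&\tr X^2&=(D+2)\Delta.
\end{align*}
So $\Pi$ and $X$ are orthogonal for the trace inner product, and (\ref{eq:moments}) is Bessel's inequality for $S$. If $\Delta=0$, only $\Pi$ is used.
\end{proof}

We now prove Theorem \ref{thm:bound}.

\begin{proof}
Let $\alpha=\Imax^2$. For $i\ne j$, the operator $P_jP_iP_j$ has at most $h$ nonzero eigenvalues, all in $[0,\alpha]$. Hence $u_{ij}\le h\alpha$ and $\tr((P_iP_j)^2)\le\alpha u_{ij}$, so $w_{ij}\le\frac{h+1}2\alpha u_{ij}$. Also $u_{ii}=h$ and $w_{ii}=h(h+1)/2$. Therefore
\[
\sum_{i,j}w_{ij}\le\frac{h+1}2\Big(Nh+\alpha\Big(\frac{N^2h^2}D+\Delta-Nh\Big)\Big).
\]
Comparing this with (\ref{eq:moments}) and dividing by $Nh(h+1)/2$, we obtain
\begin{equation}\label{eq:key}
\frac{\Delta}{Nh}\Big(\frac{2(h+1)}{D+2}-\alpha\Big)\le(\alpha-\Lambda)\Big(\frac{Nh}D-1\Big).
\end{equation}
On the other hand,
\begin{equation}\label{eq:Lambda}
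\Lambda=\frac{h+1}{D+1}-\frac{D(D-h)}{(D+1)(Nh-D)}<\frac{2(h+1)}{D+2}.
\end{equation}
If $\alpha<\Lambda$, the left side of (\ref{eq:key}) is nonnegative and the right side is negative. Hence $\alpha\ge\Lambda$.
\end{proof}

\begin{corollary}\label{cor:equality}
If equality holds in (\ref{eq:bound}), then $\Delta=0$ and equality holds in (\ref{eq:moments}).
\end{corollary}

\begin{proof}
For $\alpha=\Lambda$, (\ref{eq:key}) and (\ref{eq:Lambda}) force $\Delta=0$. Then (\ref{eq:key}) is an equality, and so are the two inequalities from which it was derived.
\end{proof}

\section{Optimal subspace codebooks from folded bent functions}\label{sec:fold}

Let $n\ge2$ and $U=\{u\in K: uu^\tau=1\}$. This group has order $2$ in the quadratic case and $r+1$ in the Hermitian case. The dilations by its elements fix every function $x^*Ax$. Choose a nontrivial character $\chi$ of $U$, and for $e\ge1$ let
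\[
\cH_e=\{F:K^e\to\CC\mid F(ux)=\chi(u)F(x)\text{ for all }u\in U,\ x\in K^e\}.
\]
This space has dimension $(q^e-1)/|U|$. Every $F\in\cH_e$ satisfies $F(0)=0$ and $\sum_xF(x)=0$.

For $A\in\mathcal S_n$ and nonzero $y\in K^n$, define the following subspaces of $\cH_n$:
\begin{align*}
W_{A,y}&=\{x\mapsto\psi(x^*Ax)\,g(y^*x)\mid g\in\cH_1\},\\
W_{\infty,y}&=\{F\in\cH_n\mid F\text{ vanishes outside }Ky\}.
\end{align*}
Both have dimension $(q-1)/|U|$, and both depend on $y$ only through the line $Ky$. Let $\mathcal P$ be a set of representatives of the $(q^n-1)/(q-1)$ lines of $K^n$.

\begin{theorem}\label{thm:quad}
In the quadratic case, let $\mathcal A$ be a full bent set. The subspaces $W_{A,y}$, with $A\in\mathcal A\cup\{\infty\}$ and $y\in\mathcal P$, form a
\[
\Big(\frac{q^{2n}-1}{q-1},\ \frac{q^n-1}2,\ \frac{q-1}2\Big)
\]
subspace codebook with overlaps $0$ and $q^{1-n}$. It meets (\ref{eq:bound}).
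\end{theorem}

\begin{theorem}\label{thm:herm}
In the Hermitian case with $n=2$, the distinct subspaces among the $W_{A,y}$, with $A\in\mathcal S_2\cup\{\infty\}$ and $y\in\mathcal P$, form an
\[
\big((r^2+1)(r^3+1),\ (r-1)(r^2+1),\ r-1\big)
\]
subspace codebook with overlaps $0$ and $r^{-2}$. It meets (\ref{eq:bound}).
\end{theorem}

\begin{remark}
The subspaces are complex lines when $q=3$ in Theorem \ref{thm:quad} and when $r=2$ in Theorem \ref{thm:herm}. The first case has the parameters of the complex family of \cite{Gan22}, now obtained from an arbitrary full bent set. The second has those of the known $45$ lines in $\CC^5$.
\end{remark}

Both theorems will follow from the next two lemmas.

\begin{lemma}\label{lem:kernel}
Let $a,a'\in K_0$ and $c\in K$. The operator
\[
(L\varphi)(s)=q^{-n/2}\sum_{t\in K}\psi(ass^\tau)\,\omega(cs^\tau t)\,\psi(a'tt^\tau)\,\varphi(t)
\]
maps $\cH_1$ into itself. On $\cH_1$ it is zero if $c=0$, and it is $q^{(1-n)/2}$ times a unitary operator if $c\ne0$.
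\end{lemma}

\begin{proof}
Multiplication by $\psi(ass^\tau)$ is a unitary operator on $\cH_1$, so we may assume $a=a'=0$. For $u\in U$, the substitution $t\mapsto ut$ gives $(L\varphi)(us)=\chi(u)(L\varphi)(s)$. If $c=0$, then $L\varphi=0$ because $\sum_t\varphi(t)=0$. If $c\neq0$, the matrix $\big(\omega(cs^\tau t)\big)_{s,t}$ is the character table of $(K,+)$, which is $\sqrt q$ times a unitary matrix.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $y,y'$ be nonzero vectors of $K^n$.

(1) If $A\in\mathcal S_n\cup\{\infty\}$ and $Ky\ne Ky'$, then $W_{A,y}$ and $W_{A,y'}$ are orthogonal.

(2) If $A,A'\in\mathcal S_n$ and $A'-A$ is nonsingular, then $W_{A,y}$ and $W_{A',y'}$ have overlap $0$ or $q^{1-n}$.

(3) If $A'\in\mathcal S_n$, then $W_{\infty,y}$ and $W_{A',y'}$ have overlap $0$ or $q^{1-n}$.
\end{lemma}

\begin{proof}
For $A\in\mathcal S_n$ and $\varphi\in\cH_1$, put $E_{A,y}\varphi=\sum_{s\in K}\varphi(s)\,b_{A,sy}$. The functions $b_{A,sy}$ are orthonormal, so $E_{A,y}$ is an isometry. We have
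\[
(E_{A,y}\varphi)(x)=\psi(x^*Ax)\,g(y^*x),\qquad g(z)=q^{-n/2}\sum_s\omega(z^\tau s)\varphi(s).
\]
By Lemma \ref{lem:kernel}, $\varphi\mapsto g$ is a bijection of $\cH_1$. So the image of $E_{A,y}$ is $W_{A,y}$. Likewise, let $E_{\infty,y}\varphi$ take the value $\varphi(s)$ at $sy$ and vanish outside $Ky$. This is an isometry of $\cH_1$ onto $W_{\infty,y}$.

(1) Since $\varphi(0)=0$, the two subspaces lie in the spans of disjoint parts of one orthonormal basis.

(2) Let $C=A'-A$. Applying Lemma \ref{lem:walsh} with $z=ty'-sy$ and expanding $z^*C^{-1}z$, we get
\[
\langle b_{A,sy},b_{A',ty'}\rangle=\gamma\,q^{-n/2}\,\psi(ass^\tau)\,\omega(cs^\tau t)\,\psi(a'tt^\tau),
\]
where $a=-y^*C^{-1}y$, $a'=-y'^*C^{-1}y'$ and $c=y^*C^{-1}y'$. Hence $E_{A,y}^\dagger E_{A',y'}=\gamma L$ on $\cH_1$, where $\dagger$ denotes the adjoint and $L$ is as in Lemma \ref{lem:kernel}. That lemma shows that $L^\dagger L$ is $0$ or $q^{1-n}I$ on $\cH_1$, which is the claim.

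(3) We have
\[
b_{A',ty'}(sy)=q^{-n/2}\,\psi(ass^\tau)\,\omega(cs^\tau t),\qquad a=y^*A'y,\quad c=y^*y'.
\]
So $E_{\infty,y}^\dagger E_{A',y'}$ is again an operator of the form in Lemma \ref{lem:kernel}, with $a'=0$.
\end{proof}

We can now prove Theorem \ref{thm:quad}.

\begin{proof}
Lemma \ref{lem:overlap} covers every pair of distinct labels $(A,y)$. All overlaps are $0$ or $q^{1-n}<1$, so the subspaces are distinct and $N=(q^n+1)(q^n-1)/(q-1)$. With $D=(q^n-1)/2$ and $h=(q-1)/2$ we have $Nh=2D(D+1)$. Thus
\[
\Lambda=\frac{D(D+1)(2h+1)}{(D+1)D(2D+1)}=q^{1-n}\ge\Imax^2,
\]
and Theorem \ref{thm:bound} gives equality.
\end{proof}

Next we prove Theorem \ref{thm:herm}.

\begin{proof}
For $c\in K_0$ we have $W_{A+cyy^*,y}=W_{A,y}$, since the extra factor can be absorbed into $g$. We therefore label the subspaces with $A\neq\infty$ by $y\in\mathcal P$ and the coset $A+K_0yy^*$. As $|\mathcal S_2|=r^4$, there are $r^3$ cosets for each $y$. Including the labels $(\infty,y)$, this gives $N=(r^2+1)(r^3+1)$ labels.

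We claim that two distinct labels $(A+K_0yy^*,y)$ and $(A'+K_0y'y'^*,y')$ have representatives with nonsingular difference $C=A'-A$. For this purpose we may replace $C,y,y'$ by $BCB^*,By,By'$ with $B$ invertible.

Suppose $y\ne y'$. We may take them to be the two unit vectors, and then both diagonal entries of $C$ can be chosen freely. Choose them to be $1$ if the off-diagonal entry is zero, and $0$ otherwise.

Suppose $y=y'$. We may take it to be the first unit vector. Then
\[
C=\begin{pmatrix}t&z\\z^\tau&c\end{pmatrix},
\]
where $t\in K_0$ can be chosen freely and $(z,c)\ne(0,0)$. So $\det C=tc-zz^\tau$ is nonzero for some $t$. This proves the claim.

By Lemma \ref{lem:overlap}, distinct labels now give subspaces with overlap $0$ or $r^{-2}$. In particular these subspaces are distinct. With $h=r-1$ and $D=(r-1)(r^2+1)$, we have $Nh=(r^3+1)D$ and $D+1=r(r^2-r+1)$. Thus
\[
\Lambda=\frac{r(r^3+1)-(D+1)}{r^3(D+1)}=r^{-2},
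\]
and Theorem \ref{thm:bound} gives equality.
\end{proof}

\section{Quaternionic codebooks}\label{sec:quat}

\subsection{The quaternionic structure}

The subspaces of Section \ref{sec:fold} are complex planes in two cases. In each of them a further dilation, combined with complex conjugation, turns the planes into quaternionic lines.

\begin{theorem}\label{thm:quat}
(1) For $n\ge2$, every full bent set on $\F_5^n$ gives a $\big((5^{2n}-1)/4,(5^n-1)/4\big)$ codebook over $\HH$.

(2) There is a $(280,10)$ codebook over $\HH$.

These codebooks meet (\ref{eq:Lev}). Table \ref{tab:dist} gives the distribution of $|(\mathbf c,\mathbf c')|^2$ over the codewords $\mathbf c'\neq\mathbf c$, for any fixed $\mathbf c$.
\end{theorem}

\begin{table}[htbp]
\centering
\caption{Squared inner products in the codebooks of Theorem \ref{thm:quat}}
\label{tab:dist}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$&$N$&$\alpha=\Imax^2$&Frequency of $\alpha$&Frequency of $0$\\
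\hline
$(5^n-1)/4$&$(5^{2n}-1)/4$&$5^{1-n}$&$5^{2n-1}$&$(5^{2n-1}-5)/4$\\
\hline
$10$&$280$&$1/9$&$243$&$36$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
For (1), use Theorem \ref{thm:quad} with $q=5$, and put $\theta=2$. For (2), use Theorem \ref{thm:herm} with $r=3$. Here $U$ is cyclic of order $4$; take $\chi$ of order $2$, and let $\theta$ be a primitive element of $\F_9$. In both cases $h=2$, $\chi$ is real, $\theta\theta^\tau=-1$ and $\chi(\theta^2)=-1$. Define
\[
(JF)(x)=-\overline{F(\theta x)}.
\]
Since $\chi$ is real, $J$ is a conjugate-linear isometry of $\cH_n$. Moreover $(J^2F)(x)=F(\theta^2x)=-F(x)$.

Clearly $J$ preserves each $W_{\infty,y}$. The dilation by $\theta$ changes the sign of $x^*Ax$, and complex conjugation changes it back. So $J$ maps $\psi(x^*Ax)g(y^*x)$ to $\psi(x^*Ax)g'(y^*x)$, where $g'(s)=-\overline{g(\theta s)}$ lies in $\cH_1$. Hence $J$ preserves each $W_{A,y}$. All the planes are therefore quaternionic lines, and equality in (\ref{eq:bound}) is equality in (\ref{eq:Lev}).

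By Corollary \ref{cor:equality} and Lemma \ref{lem:moments}, $\sum_iP_i=(N/d)I$. If $\alpha$ occurs $k$ times for a fixed $\mathbf c$, it follows that $1+k\alpha=N/d$. This gives the table.
\end{proof}

\begin{remark}
The first members of the infinite family have parameters $(156,6)$, $(3906,31)$ and $(97656,156)$. Each is a union of $5^n+1$ orthonormal bases. By Theorem \ref{thm:bound}, they are optimal even among all sets of $N$ complex planes in $\CC^{2d}$. By (\ref{eq:Lambda}), $\Lambda$ increases strictly with $N$, so they are also the largest codebooks with their value of $\Imax$.
\end{remark}

\subsection{Universal optimality}

The universal optimality below is an instance of \cite[Section 8]{CK07}. We give the interpolation argument of that paper in the present case, where it is short.

\begin{theorem}\label{thm:energy}
Let $\phi:[0,1)\to\mathbb R$ have nonnegative continuous derivatives of orders $1$, $2$ and $3$. Each codebook of Theorem \ref{thm:quat} minimises
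\[
\sum_{\mathbf c\ne\mathbf c'}\phi\big(|(\mathbf c,\mathbf c')|^2\big)
\]
among all $(N,d)$ codebooks over $\HH$. In particular, it is universally optimal.
\end{theorem}

\begin{proof}
Let $\alpha=\Lambda$ be as in Table \ref{tab:dist}. Let
\[
p(t)=\phi(0)+c_1t+c_2\,t(t-\alpha)
\]
be the polynomial with $p(\alpha)=\phi(\alpha)$ and $p'(\alpha)=\phi'(\alpha)$. The coefficients $c_1$ and $c_2$ are divided differences of $\phi$, so they are nonnegative. The remainder formula gives $\phi(t)-p(t)=\phi'''(\xi)\,t(t-\alpha)^2/6\ge0$ on $[0,1)$, for some $\xi\in[0,1)$ depending on $t$. Equality holds at $0$ and $\alpha$. So it suffices to prove the claim for $p$.

Take any $(N,d)$ codebook and put $t_{ij}=|(\mathbf c_i,\mathbf c_j)|^2$. Then $u_{ij}=2t_{ij}$ and $w_{ij}=3t_{ij}^2$, and Lemma \ref{lem:moments} gives
\begin{align*}
\sum_{i,j}t_{ij}&=\frac{N^2}d+\frac\Delta2,\\
\sum_{i,j}t_{ij}(t_{ij}-\alpha)&\ge\frac{3N^2}{d(2d+1)}-\frac{\alpha N^2}d+\frac\Delta2\Big(\frac3{d+1}-\alpha\Big).
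\end{align*}
Here $\Delta\ge0$, and $\alpha<3/(d+1)$ by (\ref{eq:Lambda}). By Corollary \ref{cor:equality}, our codebook minimises both sums. The terms with $i=j$ are the same for all codebooks, so the claim holds for $p$.

The squared chordal distance between two lines is $1-t_{ij}$. If $g$ is completely monotonic on $(0,1]$, then $\phi(t)=g(1-t)$ satisfies the hypothesis. This gives universal optimality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Apply Theorems \ref{thm:quat} and \ref{thm:energy} to the bent set of Example \ref{ex:dilates}, with $q=5$ and $\psi(z)=\zeta^z$. It remains to write the lines in coordinates. Here $\cH_n$ is the space of odd functions on $\F_{5^n}$, and
\[
F\mapsto\sqrt2\,\big(F(x)+\mathrm jF(2x)\big)_{x\in R}
\]
is a complex-linear isometry of $\cH_n$ onto $\HH^d$. It carries $J$ to right multiplication by $\mathrm j$, because
\[
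\big(F(x)+\mathrm jF(2x)\big)\mathrm j=-\overline{F(2x)}+\mathrm j\,\overline{F(x)}=(JF)(x)+\mathrm j\,(JF)(2x).
\]
The subspaces $W_{\infty,y}$ become the coordinate lines. Each remaining line contains a function $F(x)=\zeta^{\Tr(ax^2)}g(\Tr(\lambda x))$ with $a\in\F_{5^n}$ and $\lambda\in R$, where $g(\pm1)=\pm1$ and $g$ vanishes elsewhere. Since $4=-1$ in $\F_5$ and $\mathrm j\zeta^{-1}=\zeta\mathrm j$,
\[
F(x)+\mathrm jF(2x)=\zeta^{\Tr(ax^2)}\big(g(s)+\mathrm jg(2s)\big),\qquad s=\Tr(\lambda x).
\]
Finally $g(s)+\mathrm jg(2s)=\kappa(s)$, and $s\neq0$ for exactly $5^{n-1}$ elements $x\in R$. So $\mathbf c_{a,\lambda}$ is a unit vector spanning this line.
\end{proof}

\section{Complex codebooks from binary cyclic bent functions}\label{sec:binary}

Let $m$ be even. Following \cite{DMTX18}, a Boolean function $f$ on $\F_{2^{m-1}}\times\F_2$ is \emph{cyclic bent} if $f(ax_1,x_2)+f(bx_1,x_2+\epsilon)$ is bent whenever $a\ne b$ and $\epsilon\in\F_2$. We fold its dilates by a field automorphism of order $3$. This automorphism moves most of the dilates, and the result is optimal only asymptotically.

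\begin{theorem}\label{thm:binary}
Let $k$ be odd, $m=3k+1$, $M=2^m$ and $\sigma(x)=x^{2^k}$. Let $f$ be a cyclic bent function with $f(\sigma(x_1),x_2)=f(x_1,x_2)$. Then $f$ gives a complex $(N,d)$ codebook with
\[
d=\frac{M-2^{k+1}}3,\qquad N=\frac{Md}2,\qquad\Imax\le\frac2{\sqrt M-1}.
\]
As $k\to\infty$, we have $N/d^2\to3/2$, and the ratio of the two sides of (\ref{eq:Lev}) tends to $1$.
\end{theorem}

\begin{proof}
Let $\Tr$ be the absolute trace. For $a,\lambda\in\F_{2^{m-1}}$ and $\nu\in\F_2$, put
\[
v_{a,\lambda,\nu}(x_1,x_2)=M^{-1/2}(-1)^{f(ax_1,x_2)+\Tr(\lambda x_1)+\nu x_2}.
\]
Vectors with the same $a$ are orthonormal. Vectors with different $a$ have inner product $\pm M^{-1/2}$, since $f$ is cyclic bent.

Let $(Tv)(x_1,x_2)=v(\sigma^{-1}(x_1),x_2)$. Then $T^3=I$ and $Tv_{a,\lambda,\nu}=v_{\sigma(a),\sigma(\lambda),\nu}$. The vectors with $a\notin\F_{2^k}$ fall into $(2^{m-1}-2^k)M/3=N$ orbits of $T$. Choose one vector $v$ from each orbit and put
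\[
\widetilde v=v+\rho Tv+\rho^2T^2v,\qquad\rho=e^{2\pi\mathrm i/3}.
\]
These vectors lie in the $\rho^{-1}$-eigenspace of $T$. Its dimension is the number of $3$-cycles of $T$ on the coordinates, which is $d$. We have
\[
\langle\widetilde v,\widetilde v'\rangle=3\sum_{i=0}^2\rho^i\langle v,T^iv'\rangle.
\]
As $\langle v,Tv\rangle=\langle v,T^2v\rangle=\pm M^{-1/2}$, this gives $\|\widetilde v\|^2\ge3(1-M^{-1/2})$. For different orbits, $\langle v,T^iv'\rangle=e_iM^{-1/2}$ with $e_i\in\{0,\pm1\}$, and
\[
|e_0+e_1\rho+e_2\rho^2|^2=\tfrac12\sum_{i<j}(e_i-e_j)^2\le4.
\]
Normalising the vectors $\widetilde v$ gives the bound on $\Imax$. Since $d\sim M/3$, the right side of (\ref{eq:Lev}) is
\[
\frac{M-d-1}{(M/2-1)(d+1)}\sim\frac4M,
\]
which proves the last assertion.
\end{proof}

\begin{remark}
The Kerdock function $\sum_{i=1}^{(m-2)/2}\Tr(x_1^{2^i+1})+x_2\Tr(x_1)$ is cyclic bent \cite{DMTX18} and satisfies the hypothesis for every odd $k$. So do the functions built in \cite{DMTX18} from chains of subfields, when their coefficients lie in $\F_{2^k}$. For comparison, $N/d^2$ tends to $1$ for complete sets of complex MUBs and to $2$ for the complex family of \cite{Gan22}.
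\end{remark}

\section{Summary and concluding remarks}\label{sec:conc}

We have proved the following results.
\begin{enumerate}
\item For every $n\ge2$ there is a universally optimal $\big((5^{2n}-1)/4,(5^n-1)/4\big)$ quaternionic codebook meeting the Levenshtein bound (Theorem \ref{thm:main}). This settles Open problem \ref{orp:main}.
\item There is a $(280,10)$ quaternionic codebook with the same two properties (Theorems \ref{thm:quat} and \ref{thm:energy}).
\item The bound extends to complex subspaces (Theorem \ref{thm:bound}), and two infinite families attain the extension (Theorems \ref{thm:quad} and \ref{thm:herm}).
\item The complex Levenshtein bound is asymptotically tight at $N/d^2=3/2$ (Theorem \ref{thm:binary}).
\end{enumerate}

We have not determined when two bent sets give isometric codebooks. Nor do we know whether the last result has an exact counterpart; the parameters proposed below are attained for $n=2$ by the $45$ lines in $\CC^5$.

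\begin{orp}
For $n\ge3$, do inequivalent symplectic spreads of $\F_5^{2n}$ give non-isometric codebooks in Theorem \ref{thm:quat}?
\end{orp}

\begin{orp}
Let $n\ge3$ and $d=(4^n-1)/3$. Is there a complex $(3d(d+1)/2,\,d)$ codebook meeting (\ref{eq:Lev})?
\end{orp}

\end{document}
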